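\documentclass{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage[all]{xy}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{varremark}[theorem]{Remark}
\newenvironment{remark}{\begin{varremark}\upshape}{\hspace*{\fill}$\bigstar$\end{varremark}}
\newenvironment{proof}{\noindent\textbf{Proof.}\ }{\hspace*{\fill}$\Box$\medskip}

\newcommand{\tcat}{\textup{\textbf{2-Cat}}}
\newcommand{\cat}{\textup{\textbf{Cat}}}
\newcommand{\sset}{\textup{\textbf{sSet}}}
\newcommand{\as}{\mathcal{A}}
\newcommand{\bs}{\mathcal{B}}
\newcommand{\cs}{\mathcal{C}}
\newcommand{\ds}{\mathcal{D}}
\newcommand{\Or}{\mathcal{O}}
\newcommand{\LL}{\mathbf{L}}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Sd}{\mathrm{Sd}}
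\newcommand{\Ex}{\mathrm{Ex}}
\newcommand{\Cyl}{\mathrm{Cyl}}

\begin{document}

\title{A Short Proof of Thomason's Theorem for \tcat}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof that $\Ex^2\circ N_2$ creates a model structure on \tcat, Quillen equivalent to \sset. The difficult pushouts are handled by deleting the elements of a finite poset one at a time, using two lax transformations for each.
\end{abstract}

\section{Introduction}

In 1980 Thomason \cite{thomason} lifted the standard model structure on the category \sset{} of simplicial sets to the category \cat{} of small categories. The lift is along $\Ex^2\circ N$, where $N$ is the nerve and $\Ex$ is Kan's extension functor. In 2004 Worytkiewicz, Hess, Parent and Tonks \cite{whpt} stated the analogous theorem for the category \tcat{} of small strict 2-categories and 2-functors, with the 2-nerve $N_2$ in place of $N$. Ara and Maltsiniotis \cite{am} found two faulty steps in their argument and gave the first complete proof. A recent preprint of OpenAI \cite{openai} extends the theorem to strict $n$-categories for all $1\le n\le\infty$.

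This article gives a simpler proof of the two-dimensional theorem in its full form. We show that \tcat{} has a model structure in which a 2-functor is a fibration or a weak equivalence exactly when its image under $\Ex^2\circ N_2$ is one, and that the adjunction $C_2\circ\Sd^2\dashv\Ex^2\circ N_2$ is a Quillen equivalence. The only homotopy theory we quote is Kan's transfer theorem and classical facts about simplicial sets.

Like the earlier proofs, ours follows Thomason's outline. The difficulty lies in the following statement.
\begin{itemize}
\item[$(*)$] If the inclusion of a down-closed subset $P$ in a finite poset $W$ has a right adjoint, then $N_2$ takes every pushout of $C_2NP\to C_2NW$ to a weak equivalence.
\end{itemize}
The evident deformation of $C_2NW$ onto $C_2NP$ is only a lax functor, called a \emph{distortion} in \cite{whpt}, so the universal property of a pushout does not apply to it. Ara and Maltsiniotis impose an extra condition on such deformations and prove, in a delicate section of its own, that the resulting notion is stable under pushout. In \cite{openai}, Steiner's directed complexes and the Gray tensor product are used to build strict cylinders, which do extend across pushouts. A zigzag of two of them settles the case where $W\setminus P$ has a greatest element. The general case is then reached by an induction that covers the pushout by left ideals, identifies the pieces and their intersection, and glues weak equivalences.

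Our observation is that $W$ can be reduced to $P$ by deleting one element $v$ at a time, if we do not ask the intermediate subsets to be down-closed. The element $v$ has a greatest predecessor $u$. The morphisms of $C_2NW$ are chains, and \emph{inserting $u$ in front of $v$} is a strict 2-functor. It receives one lax transformation from the identity and another from the retraction $v\mapsto u$, and each is verified by a single inclusion of finite sets. This proves $(*)$ without looking inside any pushout. We share with \cite{openai} the device of extending a zigzag of stationary cylinders across a pushout. We need neither its higher-dimensional machinery nor its covering induction, which would remain after specializing to $n=2$. Our argument is, however, specific to dimension two.

Section 2 describes the 2-categorification of a poset and gives two explicit simplicial homotopies. One of them replaces the comparison of nerves by Bullejos and Cegarra \cite{bc} that is used in \cite{am}. Section 3 states the results we quote. Section 4 proves $(*)$ and deduces the model structure by a single gluing argument. In section 5 we obtain the Quillen equivalence, for which \cite{am} appeals to a theorem of Chiche \cite{chiche}, and also properness. The new ingredient is lemma \ref{lem:delete}. The other steps are known in some form, and are credited where they occur.

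\section{2-Nerves and Lax Transformations}

We write $\circ$ for horizontal and $\bullet$ for vertical composition, both from right to left. A poset is regarded as a 2-category with only identity 2-cells. Recall that \tcat{} is locally finitely presentable, and that its filtered colimits are computed on the sets of cells.

\subsection{The 2-Nerve}

\begin{definition}
A \emph{normal lax functor} from a poset $P$ to a 2-category $\as$ consists of objects $x_i$, morphisms $f_{ij}:x_i\to x_j$ and 2-cells $\gamma_{ijk}:f_{jk}\circ f_{ij}\Rightarrow f_{ik}$, for $i\le j\le k$ in $P$, such that $f_{ii}$, $\gamma_{iij}$ and $\gamma_{ijj}$ are identities and
\begin{equation}\label{eq:cocycle}
\gamma_{ikl}\bullet(f_{kl}\circ\gamma_{ijk})=\gamma_{ijl}\bullet(\gamma_{jkl}\circ f_{ij})
\qquad(i\le j\le k\le l).
\end{equation}
The \emph{2-nerve} $N_2\as$ has as $n$-simplices the normal lax functors $[n]\to\as$. Simplicial operators act by reindexing.
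\end{definition}

This is Street's nerve \cite{street}, with the conventions of \cite{whpt}. A simplex consists of finitely many cells subject to finitely many equations, so $N_2$ preserves limits and filtered colimits. It therefore has a left adjoint $C_2$, and we write $\eta$ for the unit.

A simplicial map $NP\to N_2\as$ is the same thing as a normal lax functor $P\to\as$. The data are its values in dimensions $\le2$, and \eqref{eq:cocycle} comes from dimension 3.

\subsection{2-Categorification of Posets}

\begin{definition}
Let $P$ be a poset. The 2-category $\Or P$ has the elements of $P$ as objects. A morphism $x\to y$ is a finite chain $S\subseteq P$ with least element $x$ and greatest element $y$, and composition is union. There is one 2-cell $S\Rightarrow S'$ between parallel morphisms if $S\supseteq S'$, and none otherwise. Monotone maps act by direct image.
\end{definition}

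Note that every equation between parallel 2-cells holds in $\Or P$. The next lemma is standard (cf.\ \cite[prop.~6.4]{am}).

\begin{lemma}\label{lem:chains}
There is a natural isomorphism $C_2NP\cong\Or P$, under which $\eta:NP\to N_2\Or P$ sends the edge $x\le y$ to the chain $\{x,y\}$.
\end{lemma}

\begin{proof}
The chains $\{x,y\}$ form a normal lax functor $P\to\Or P$. We show that every normal lax functor $(x,f,\gamma):P\to\as$ extends along it to a unique 2-functor. The extension must send $\{p_0<\dots<p_m\}$ to $f_{p_{m-1}p_m}\circ\dots\circ f_{p_0p_1}$. It must send the 2-cell deleting an interior element $p_i$ to the corresponding whiskering of $\gamma_{p_{i-1}p_ip_{i+1}}$.

Every 2-cell is a sequence of such deletions, unique up to swapping consecutive deletions. A swap does not change the composite in $\as$. This follows from \eqref{eq:cocycle} if the two deleted elements are neighbours in the chain at that stage, and from the interchange law otherwise. So the extension is well defined, and it preserves identities, composition and whiskering by construction.
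\end{proof}

The unit is not invertible for $P=[2]$, which is one of the two problems in \cite{whpt}. Ara and Maltsiniotis showed that it is a weak equivalence \cite[prop.~6.10]{am}, and Gagna gave a proof by simplicial homotopies in all dimensions \cite[thm.~6.9]{gagna}. In dimension two such a proof takes a few lines.

\begin{lemma}\label{lem:unit}
For every poset $P$, the map $\eta:NP\to N_2\Or P$ is a weak equivalence.
\end{lemma}

\begin{proof}
An $n$-simplex of $N_2\Or P$ is a sequence $x_0\le\dots\le x_n$ with chains $S_{ij}:x_i\to x_j$ such that $S_{ik}\subseteq S_{ij}\cup S_{jk}$ for $i\le j\le k$. Forgetting the chains gives a retraction $\pi$ of $\eta$.

Given such a simplex and a monotone map $t:[n]\to[1]$, replace $S_{ij}$ by $\{x_i,x_j\}$ whenever $t(j)=1$. The inclusion indexed by $i,j,k$ is unchanged if $t(k)=0$ and is trivially true if $t(k)=1$. The rule commutes with reindexing, so it is a homotopy $N_2\Or P\times\Delta[1]\to N_2\Or P$ from the identity to $\eta\pi$.
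\end{proof}

\subsection{Lax Transformations}

\begin{definition}
Let $F,G:\as\to\bs$ be 2-functors. A \emph{lax transformation} $\alpha:F\Rightarrow G$ consists of morphisms $\alpha_x:Fx\to Gx$ and, for $f:x\to y$, 2-cells $\alpha_f:Gf\circ\alpha_x\Rightarrow\alpha_y\circ Ff$, such that each $\alpha_{\id_x}$ is an identity and
\begin{align}
\alpha_{g\circ f}&=(\alpha_g\circ Ff)\bullet(Gg\circ\alpha_f)&&\text{for }g:y\to z,\label{eq:comp}\\
\alpha_{f'}\bullet(G\theta\circ\alpha_x)&=(\alpha_y\circ F\theta)\bullet\alpha_f&&\text{for }\theta:f\Rightarrow f'.\label{eq:nat}
\end{align}
\end{definition}

\begin{remark}\label{rem:glue}
Lax transformations are classified by B\'enabou's 2-category of cylinders $\Cyl(\bs)$ \cite{benabou}. Its objects are the morphisms of $\bs$. Its morphisms $a\to b$ are the triples $(f,f',\varphi)$ with $\varphi:f'\circ a\Rightarrow b\circ f$, composed by pasting as in \eqref{eq:comp}. Its 2-cells $(f,f',\varphi)\Rightarrow(g,g',\psi)$ are the pairs $\theta:f\Rightarrow g$, $\theta':f'\Rightarrow g'$ with $\psi\bullet(\theta'\circ a)=(b\circ\theta)\bullet\varphi$, composed componentwise. The formulas
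\[
x\mapsto\alpha_x,\qquad f\mapsto(Ff,Gf,\alpha_f),\qquad\theta\mapsto(F\theta,G\theta)
\]
identify triples $(F,G,\alpha)$ with strict 2-functors $\as\to\Cyl(\bs)$, naturally in $\as$.

Consequently \emph{lax transformations glue along pushouts}. If two lax transformations with values in $\bs$, defined on $\as$ and on $\ds$, have the same restriction to $\cs$, then they extend to one defined on $\as+_{\cs}\ds$.
\end{remark}

The following fact is well known (cf.\ \cite{ccg}).

\begin{lemma}\label{lem:homotopy}
A lax transformation $\alpha:F\Rightarrow G$ gives a simplicial homotopy from $N_2F$ to $N_2G$.
\end{lemma}

\begin{proof}
Let $(x,f,\gamma)$ be an $n$-simplex of $N_2\as$ and let $t:[n]\to[1]$ be monotone. The \emph{type} of a tuple of indices is its image under $t$. Define $(x',f',\gamma')$ by applying $F$ where the type is constantly $0$, applying $G$ where it is constantly $1$, and putting
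\begin{align*}
f'_{ij}&=\alpha_{x_j}\circ Ff_{ij}&&\text{in type }01,\\
\gamma'_{ijk}&=\alpha_{x_k}\circ F\gamma_{ijk}&&\text{in type }001,\\
\gamma'_{ijk}&=(\alpha_{x_k}\circ F\gamma_{ijk})\bullet(\alpha_{f_{jk}}\circ Ff_{ij})&&\text{in type }011.
\end{align*}
These data are normal because the $\alpha_{\id}$ are identities. Let $\Gamma$ be the common value of the two sides of \eqref{eq:cocycle} for $\gamma$. In the three mixed types, both sides of \eqref{eq:cocycle} for $\gamma'$ are equal to
\begin{align*}
&\alpha_{x_l}\circ F\Gamma&&\text{in type }0001,\\
&(\alpha_{x_l}\circ F\Gamma)\bullet(\alpha_{f_{kl}}\circ Ff_{jk}\circ Ff_{ij})&&\text{in type }0011,\\
&(\alpha_{x_l}\circ F\Gamma)\bullet(\alpha_{f_{kl}\circ f_{jk}}\circ Ff_{ij})&&\text{in type }0111.
\end{align*}
Type $0011$ uses interchange on the left-hand side. Type $0111$ uses interchange and \eqref{eq:comp} on the left-hand side, and \eqref{eq:nat} on the right-hand side. So $(x',f',\gamma')$ is a simplex of $N_2\bs$. The construction commutes with reindexing, and gives the required map $N_2\as\times\Delta[1]\to N_2\bs$.
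\end{proof}

\section{Model Category Background}

\subsection{Simplicial Sets}

The standard model structure on \sset{} is proper, and its cofibrations are the monomorphisms. It is cofibrantly generated by the set $I$ of boundary inclusions $\partial\Delta[n]\to\Delta[n]$ and the set $J$ of horn inclusions $\Lambda^k[n]\to\Delta[n]$. We use the following classical facts \cite{gj,hirschhorn,kan}.
\begin{itemize}
\item[(S1)] \emph{Gluing lemma.} Consider two spans of the form $X\leftarrow Y\to Z$, each with $Y\to Z$ a monomorphism. A termwise weak equivalence between them induces a weak equivalence of pushouts.
\item[(S2)] Weak equivalences are closed under filtered colimits, and hence under transfinite composition.
\item[(S3)] The subdivision functor $\Sd$ is left adjoint to $\Ex$. The last vertex map $\Sd K\to K$ and its transpose $K\to\Ex K$ are natural weak equivalences.
\item[(S4)] If $K$ is a simplicial subset of the nerve of a poset, then $\Sd K$ is the nerve of the poset of nondegenerate simplices of $K$, compatibly with inclusions.
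\end{itemize}

\begin{remark}\label{rem:ex}
By (S3) and 2-out-of-3, the functors $\Sd$ and $\Ex$ preserve and reflect weak equivalences, and the unit $K\to\Ex\,\Sd K$ is a weak equivalence. So a map $\Sd K\to X$ is a weak equivalence if and only if its transpose $K\to\Ex X$ is one.
\end{remark}

\subsection{Transfer along a Right Adjoint}

A functor $\RR:\mathbb C\to\sset$ \emph{creates} a model structure if $\mathbb C$ has a model structure whose fibrations and weak equivalences are the maps that $\RR$ takes to fibrations and weak equivalences, respectively. The following is a special case of \cite[thm.~11.3.2]{hirschhorn}.

\begin{proposition}[Kan]\label{prop:kan}
Let $\mathbb C$ be locally presentable and let $\RR:\mathbb C\to\sset$ have a left adjoint $\LL$. Suppose that $\RR$ takes every transfinite composite of pushouts of maps in $\LL J$ to a weak equivalence. Then $\RR$ creates a model structure, cofibrantly generated by $\LL I$ and $\LL J$, and $\LL\dashv\RR$ is a Quillen adjunction.
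\end{proposition}

\section{The Model Structure \`a la Thomason}

From now on $\LL=C_2\circ\Sd^2$ and $\RR=\Ex^2\circ N_2$. We call a 2-functor $F$ a \emph{weak equivalence} if $N_2F$ is one. By remark \ref{rem:ex}, this holds if and only if $\RR F$ is one.

\subsection{Deleting an Element}

Removing an element that has a greatest predecessor is Stong's reduction of finite spaces \cite{stong}. We show that it remains harmless after 2-categorification and an arbitrary pushout.

\begin{lemma}\label{lem:delete}
Let $v$ be an element of a poset $W$ such that $\{x\in W\mid x<v\}$ has a greatest element $u$, and let $W'=W\setminus\{v\}$. In every pushout square
\[
\xymatrix{
\Or W'\ar[r]^-{F}\ar[d]_{i}&\as\ar[d]^{j}\\
\Or W\ar[r]_-{G}&\bs}
\]
of 2-categories, where $i$ is the inclusion, $j$ is a weak equivalence.
\end{lemma}

\begin{proof}
Let $\rho:W\to W'$ send $v$ to $u$ and fix the other elements. It is monotone by the choice of $u$. For a chain $S:x\to y$ in $W$, put
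\[
M(S)=S\cup\rho(S\setminus\{x\}).
\]
Thus $M$ adds $u$ to $S$ if $v$ occurs in $S$ other than as its first element, and otherwise does nothing. The elements of $S$ below $v$ are at most $u$, so $M(S)$ is again a chain from $x$ to $y$. The rule preserves identities and inclusions. It preserves composition because, for $S':y\to z$,
\[
(S\cup S')\setminus\{x\}=(S\setminus\{x\})\cup(S'\setminus\{y\}).
\]
So $M:\Or W\to\Or W$ is a 2-functor that fixes the objects, and $Mi=i$.

Put $\alpha_x=\{x\}$ and $\beta_x=\{\rho x,x\}$. For every $S:x\to y$ we have
\begin{align*}
M(S)\circ\alpha_x&=M(S)\supseteq S=\alpha_y\circ S,\\
M(S)\circ\beta_x&=S\cup\rho(S)\supseteq\{y\}\cup\rho(S)=\beta_y\circ\rho(S).
\end{align*}
These inclusions are 2-cells of $\Or W$, where the axioms of a lax transformation hold automatically. We obtain lax transformations
\[
\id_{\Or W}\overset{\alpha}{\Longrightarrow}M\overset{\beta}{\Longleftarrow}i\circ\Or\rho,
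\]
and both restrict on $\Or W'$ to the identity transformation of $i$.

Use square brackets for 2-functors out of the pushout. Then $R=[\id_{\as},F\circ\Or\rho]:\bs\to\as$ satisfies $Rj=\id_{\as}$. By remark \ref{rem:glue}, each of $G\alpha$ and $G\beta$ glues with the identity transformation of $j$. This gives lax transformations
\[
\id_{\bs}=[j,G]\Longrightarrow[j,GM]\Longleftarrow[j,Gi\circ\Or\rho]=jR.
\]
By lemma \ref{lem:homotopy}, the realizations of $N_2j$ and $N_2R$ are inverse homotopy equivalences.
\end{proof}

\begin{remark}
One transformation would not suffice. Take $W=\{x<u<v<y\}$. A transformation from $i\circ\Or\rho$ to the identity must compare $\{x,v\}$ with $\{x,u,v\}$, and $\{u,v,y\}$ with $\{u,y\}$. The two inclusions point in opposite directions, so it can be neither lax nor oplax. The 2-functor $M$ separates the two comparisons.
\end{remark}

Statement $(*)$ of the introduction follows at once.

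\begin{corollary}\label{cor:coreflective}
Let $P$ be a subset of a finite poset $W$ such that, for each $w\in W$, the set $\{p\in P\mid p\le w\}$ has a greatest element $r(w)$. Then every pushout of $\Or P\to\Or W$ is a weak equivalence.
\end{corollary}

\begin{proof}
If $W\ne P$, choose $v$ minimal in $W\setminus P$. All elements strictly below $v$ lie in $P$, so lemma \ref{lem:delete} applies with $u=r(v)$. The pair $P\subseteq W\setminus\{v\}$ again satisfies the hypothesis. Repeating this writes $\Or P\to\Or W$ as a finite composite of inclusions to which the lemma applies.
\end{proof}

\subsection{Right Ideals}

Let $U$ be an up-closed subset of a poset $T$. If $X$ is a 2-category over $T$ or a simplicial set over $NT$, write $X_U$ for its part over $U$. For a 2-category, this is a right ideal in the sense of \cite{whpt}. We need one property of these ideals, which belongs to the formalism of \cite[\S\S2, 5]{am}.

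\begin{lemma}\label{lem:ideal}
The functor $\tcat/T\to\tcat$ given by $\cs\mapsto\cs_U$ preserves colimits.
\end{lemma}

\begin{proof}
Composing with the characteristic map $T\to[1]$ of $U$, we may assume that $T=[1]$ and $U=\{1\}$. Place a 2-category $\ds$ over $1$, and form $\ds^{\triangleleft}$ by adjoining an object $\bot$ over $0$. Every hom-category out of $\bot$ is terminal, and there are no morphisms from $\ds$ to $\bot$. Each 2-functor $\cs_U\to\ds$ extends uniquely to a 2-functor $\cs\to\ds^{\triangleleft}$ over $[1]$. Hence $\cs\mapsto\cs_U$ is a left adjoint.
\end{proof}

\subsection{Attaching a Cell}

The next argument is Thomason's covering argument for Dwyer maps \cite[prop.~4.3]{thomason}. Versions of it appear in \cite{whpt,am,openai}.

\begin{proposition}\label{prop:cell}
Let $K\subseteq\Delta[n]$ be a simplicial subset, let $\LL K\to\as$ be a 2-functor, and let $\bs=\as+_{\LL K}\LL\Delta[n]$. Then the comparison map
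\[
\omega:N_2\as+_{\Sd^2K}\Sd^2\Delta[n]\longrightarrow N_2\bs
\]
induced by $\eta$ is a weak equivalence.
\end{proposition}

\begin{proof}
Let $Q$ be the set of nonempty chains of nonempty subsets of $[n]$, ordered by inclusion. Let $P\subseteq Q$ consist of the chains all of whose members are faces of $K$. By (S4) and lemma \ref{lem:chains}, the inclusion $\Sd^2K\to\Sd^2\Delta[n]$ is $NP\to NQ$, and $\bs=\as+_{\Or P}\Or Q$.

The subset $P$ is down-closed. Let $W\subseteq Q$ be the up-closed set of chains that contain at least one face of $K$. For $w\in W$, the faces of $K$ in $w$ form the greatest element $r(w)$ of $P$ below $w$.

Let $T$ be the three-element poset $a<m>b$. Map $Q$ to $T$ by sending $P$ to $a$, $W\setminus P$ to $m$, and $Q\setminus W$ to $b$. This is monotone because $W$ and $Q\setminus P$ are up-closed. Send all of $\as$ to $a$. Then $\bs$ lies over $T$, and $\omega$ is a map over $NT$.

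Let $U\subseteq T$ be up-closed. Restriction to $U$ commutes with $N$, $N_2$ and $\Or$, and with pushouts of simplicial sets. By lemma \ref{lem:ideal} it also commutes with pushouts of 2-categories. So $\omega_U$ is the comparison map
\[
N_2\as_U+_{NP_U}NQ_U\longrightarrow N_2(\as_U+_{\Or P_U}\Or Q_U).
\]
It is a weak equivalence in the following cases.
\begin{itemize}
\item If $U=\{m\}$ or $U=\{b,m\}$, then $\as_U$ and $P_U$ are empty. So $\omega_U$ is the unit $NQ_U\to N_2\Or Q_U$, and lemma \ref{lem:unit} applies.
\item If $U=\{a,m\}$, then $\omega_U$ is the second map in
\[
N_2\as\longrightarrow N_2\as+_{NP}NW\longrightarrow N_2(\as+_{\Or P}\Or W).
\]
Since $r$ is right adjoint to $P\subseteq W$, the map $NP\to NW$ is an acyclic cofibration. Hence so is the first map. The composite is a weak equivalence by corollary \ref{cor:coreflective}, so $\omega_U$ is one by 2-out-of-3.
\end{itemize}
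No simplex of $NT$ contains both $a$ and $b$. Every simplicial set $X$ over $NT$ is therefore the union of $X_{\{a,m\}}$ and $X_{\{b,m\}}$, which intersect in $X_{\{m\}}$. The proposition follows from (S1).
\end{proof}

\subsection{The Existence Theorem}

\begin{theorem}\label{thm:model}
The functor $\Ex^2\circ N_2$ creates a model structure on \tcat, cofibrantly generated by $C_2\Sd^2(I)$ and $C_2\Sd^2(J)$.
\end{theorem}

\begin{proof}
Let $\as\to\bs$ be a pushout of $\LL\Lambda^k[n]\to\LL\Delta[n]$. Its 2-nerve factors as
\[
N_2\as\longrightarrow N_2\as+_{\Sd^2\Lambda^k[n]}\Sd^2\Delta[n]\overset{\omega}{\longrightarrow}N_2\bs.
\]
The first map is a pushout of $\Sd^2\Lambda^k[n]\to\Sd^2\Delta[n]$, which is an acyclic cofibration by (S3) and (S4). The second is a weak equivalence by proposition \ref{prop:cell}. So $\as\to\bs$ is a weak equivalence. Since $N_2$ preserves filtered colimits, (S2) shows that transfinite composites of such maps are weak equivalences too. Proposition \ref{prop:kan} now applies.
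\end{proof}

\section{Homotopy Theory}

\subsection{The Quillen Equivalence}

As in \cite{fl} for categories and in \cite{openai} for $n$-categories, the equivalence comes from examining the unit on double subdivisions.

\begin{theorem}
The adjunction $C_2\circ\Sd^2\dashv\Ex^2\circ N_2$ is a Quillen equivalence, and $\Ex^2\circ N_2$ induces an equivalence $\mathrm{Ho}(\tcat)\to\mathrm{Ho}(\sset)$.
\end{theorem}

\begin{proof}
We claim that $\eta:\Sd^2K\to N_2\LL K$ is a weak equivalence for every simplicial set $K$. This is clear for $K=\varnothing$. Suppose it holds for $K$, and let $K'=K+_{\partial\Delta[n]}\Delta[n]$. Since $\Sd^2$ and $\LL$ preserve pushouts, the map for $K'$ is the composite
\[
\Sd^2K+_{\Sd^2\partial\Delta[n]}\Sd^2\Delta[n]\longrightarrow N_2\LL K+_{\Sd^2\partial\Delta[n]}\Sd^2\Delta[n]\overset{\omega}{\longrightarrow}N_2\LL K'.
\]
These two maps are weak equivalences by (S1) and proposition \ref{prop:cell}, respectively. The claim therefore holds for finite $K$. It follows in general from (S2), because $K$ is the filtered union of its finite simplicial subsets and both sides preserve filtered colimits.

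By the claim, a 2-functor $\LL K\to\as$ is a weak equivalence if and only if its transpose $\Sd^2K\to N_2\as$ is one. By remark \ref{rem:ex}, this holds if and only if the further transpose $K\to\RR\as$ is one. So the Quillen adjunction $\LL\dashv\RR$ is a Quillen equivalence. Finally, $\RR$ preserves all weak equivalences, so it computes its own right derived functor.
\end{proof}

\subsection{Properness}

Properness was announced in \cite{whpt} and proved in \cite{am}. It also follows from proposition \ref{prop:cell}.

\begin{proposition}
The model structure of theorem \ref{thm:model} is proper.
\end{proposition}

\begin{proof}
Right properness is inherited from \sset, since $\RR$ preserves pullbacks and creates the model structure.

For left properness, let $\as\to\as'$ be a weak equivalence and $j:\as\to\bs$ a cofibration. We must show that $\bs\to\as'+_{\as}\bs$ is a weak equivalence. If $j$ is a pushout of a map in $\LL I$, this follows from (S1) and proposition \ref{prop:cell}, applied to both $\as$ and $\as'$. Transfinite induction, with (S2) at limit stages, extends it to transfinite composites of such pushouts. Every cofibration with domain $\as$ is a retract under $\as$ of such a composite, and weak equivalences are closed under retracts.
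\end{proof}

\end{document}
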